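\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of the min-max formula]{A short proof of the min-max formula for nonlocal elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillen and Schwab showed that a Lipschitz operator with the global comparison property on a complete Riemannian manifold is a min-max of functionals of L\'evy type. We derive their theorem from one inequality, obtained by touching a function from above with its Taylor polynomial plus a multiple of a fixed weight. By itself, this inequality gives a min-max formula over explicit functionals with at most one jump each. The Hahn--Banach and Riesz theorems then give the full statement, on $C^2$, $C^{1,1}$, $C^{1,\gamma}$, $C^1$, $C^{0,1}$ and $C^\gamma$, with the norm of every functional bounded by the Lipschitz constant of the operator. The proof uses no discretization, no nonsmooth analysis, and no knowledge of the linear case.
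\end{abstract}

\maketitle

\section{Introduction and Background}

A map $I:C^2_b(\R^d)\to C_b(\R^d)$ has the \emph{global comparison property} (GCP) if $I(u,x)\le I(v,x)$ whenever $u\le v$ on $\R^d$ and $u(x)=v(x)$. Drift-diffusion operators have this property, as do integro-differential operators with nonnegative kernels, and it survives taking minima and maxima. Guillen and Schwab \cite{GS1} proved that there are essentially no other Lipschitz examples. Under a mild condition at infinity, and on manifolds as well as on $\R^d$, such a map is a min-max of functionals of L\'evy type.

This note gives a short proof of their theorem, based on the following observation. Fix $x\in\R^d$. Let $\xi$ be smooth, compactly supported and equal to $y-x$ near $x$. Let $\rho$ be smooth, positive away from $x$, equal to $|y-x|^2$ near $x$ and equal to $1$ far away. Given $u$ and $v$, put $w=u-v$ and
\[
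 s=\sup_{y\ne x}\frac{\big(w(y)-w(x)-\nabla w(x)\cdot\xi(y)\big)_+}{\rho(y)}.
\]
The function $v+w(x)+\nabla w(x)\cdot\xi+s\rho$ lies above $u$ and agrees with it at $x$. So the GCP and the Lipschitz bound give
\[
 I(u,x)\le I(v,x)+c\,\big(|w(x)|+|\nabla w(x)|+s\big),
\]
with equality when $v=u$. The last term is a supremum of L\'evy functionals of $w$, each with a point mass or zero as its measure. Minimizing over $v$ therefore gives a min-sup formula already. It remains to make the supremum a maximum and to obtain the sharp bound on the norms.

\subsection{Statement of The Main Result}

Throughout, $(M,g)$ is a complete, connected $C^3$ Riemannian manifold, and $r_0\in(0,\infty)$ is a lower bound for its injectivity radius. The domain of $I$ is a Banach space $X$ of bounded functions on $M$. To each $X$ we attach a subspace $Y$, as follows, where $C^{k,0}_b$ means $C^k_b$:
\[
\begin{array}{l|l}
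 X & Y\\ \hline
 C^2_b\ \text{ or }\ C^{1,1}_b & C^2_b\\
 C^{0,1}_b & C^1_b\\
 C^{k,\gamma}_b,\quad k\in\{0,1\},\ 0\le\gamma<1 & \bigcup_{0<\varepsilon<1-\gamma}C^{k,\gamma+\varepsilon}_b
\end{array}
\]

\begin{DEF}
We say that $v$ \emph{touches $u$ from above at $x$} if $u\le v$ on $M$ and $u(x)=v(x)$. A map $I:X\to C_b(M)$ has the \textbf{GCP} if this always implies $I(u,x)\le I(v,x)$.
\end{DEF}

\begin{DEF}\label{def:Levy}
A functional $L\in X^*$ is \textbf{of L\'evy type based at $x$} if for all $u\in Y$
\begin{equation}\label{eq:Levy}
\begin{split}
 L(u)={}&\tr(A\nabla^2u(x))+(B,\nabla u(x))+Cu(x)\\
 &+\int_{M\setminus\{x\}}\Big(u(y)-u(x)-\mathbf 1_{B_{r_0}(x)}(y)\big(\nabla u(x),\exp_x^{-1}y\big)\Big)\,\mu(dy),
\end{split}
\end{equation}
with an absolutely convergent integral. Here $A\ge0$ is self-adjoint on $T_xM$, $B\in T_xM$, $C\in\R$, and $\mu$ is a nonnegative Borel measure with $\int\min\{1,d(x,y)^2\}\,\mu(dy)<\infty$. We also require that the Hessian term be absent unless $Y=C^2_b$, and that both gradient terms be absent if $X=C^{0,\gamma}_b$ with $\gamma<1$.
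\end{DEF}

\begin{thm}[Guillen--Schwab]\label{thm:main}
Let $I:X\to C_b(M)$ have the GCP and be Lipschitz with constant $\Lambda$. Assume that there are a constant $C_0$ and a function $\omega$, with $\omega(r)\to0$ as $r\to\infty$, such that for all large $r$ and all $u,v\in X$
\begin{equation}\label{eq:tail}
 \norm{I(u)-I(v)}_{L^\infty(B_r)}\le C_0\norm{u-v}_{X(\overline{B_{2r}})}+C_0\,\omega(r)\norm{u-v}_{L^\infty(M)}.
\end{equation}
Then for each $x\in M$ there is a family $\K_x\subset X^*$ of functionals of L\'evy type based at $x$, all of norm at most $\Lambda$, such that
\begin{equation}\label{eq:minmax}
 I(u,x)=\min_{v\in X}\ \max_{L\in\K_x}\ \{I(v,x)+L(u-v)\}\qquad\text{for all }u\in X.
\end{equation}
The maximum is attained for every $v$, and the minimum is attained at $v=u$. In particular, if $u\in Y$ then $v$ may be restricted to $Y$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.6]{GS1} together with \cite[Proposition 1.7]{GS1}, which we have built into Definition \ref{def:Levy}. The spaces $Y$ are those on which \cite{GS1} asserts the formula and verifies the form \eqref{eq:Levy}. Some such restriction is natural, since a $C^{1,1}$ function need not have a Hessian at $x$. Section \ref{sec:rough} explains what is true if one asks for \eqref{eq:Levy} on all of $X$. We do not consider the separate result \cite[Theorem 1.8]{GS1}, in which a further hypothesis makes the functionals depend continuously on $x$.
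\end{rem}

\subsection{Background}

The linear case is due to Courr\`ege \cite{Cou}, and on manifolds to Bony, Courr\`ege and Priouret \cite{BCP}. For local nonlinear operators, see Evans \cite{Eva} and the references in \cite{GS1}.

We know of two earlier proofs for nonlocal, nonlinear operators. The one in \cite{GS1} replaces $M$ by finite graphs and linearizes there. It returns to $M$ through a Whitney extension and a compactness argument. A much shorter one, also by Guillen and Schwab, is written for $\R^d$ in \cite[Theorem 1.9]{GS2}, where no condition at infinity is imposed. That proof has two halves. First, Clarke's generalized gradient and Lebourg's mean value theorem \cite{Cla} give a min-max over abstract functionals, which inherit the GCP. Then a version of Courr\`ege's theorem for functionals identifies them.

Here the GCP is used before any linearization, and the L\'evy functionals are read off from the touching function (Lemma \ref{lem:touch}). If a constant multiple of $\Lambda$ is accepted as the norm bound, which is what the proof in \cite{GS1} produces, then the $C^2_b$ case needs neither half, only Taylor's formula (Corollary \ref{cor:onejump}). For the sharp bound, the same lemma shows that every functional needed is an average of one-jump functionals over a compact space. This gives $A$ and $\mu$ together, with no passage to a limit.

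Several ingredients are borrowed. The use of the Hahn--Banach theorem to turn a sublinear majorant into a min-max is in Akian, Gaubert and Hochart \cite[Section 3.1]{AGH}. K\"uhn \cite[Section 4]{Kuh} combines Hahn--Banach with Courr\`ege's theorem to treat sublinear operators. Extremal operators built from the operator itself appear in \cite[Section 7]{CGS}. Touching by a multiple of a weight is used in \cite[Section 4.2]{GS1} to bound the discrete measures, and \cite[Section 1.4]{GS2} observes that $I$ is a monotone function of the Taylor remainder. One-jump formulas for monotone, additively homogeneous maps of $\R^n$ are due to Rubinov and Singer \cite[Theorem 5.3]{RS}. Finally, the classical device of encoding the diffusion and the jumps in one finite measure is found in Khintchine's proof of the L\'evy--Khintchine formula; see \cite{MR}.

\subsection{Notation}\mbox{}

\begin{center}
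\begin{tabular}{ll}
Notation & Definition\\ \hline
$\norm{\cdot}$, $\norm{\cdot}_{X(E)}$ & the norm of $X$ (or of $X^*$), and the same norm taken over $E\subset M$\\
$(\cdot,\cdot)$, $|\cdot|$, $S$ & the inner product, norm and unit sphere of $T_xM$\\
$B_r(x)$, $B_r$ & geodesic balls about $x$ and about a fixed base point\\
$c$ & a positive constant, independent of $I$, which may depend on $M$, $X$ and $x$
\end{tabular}
\end{center}

\subsection{Outline of the rest of the paper}
Section \ref{sec:jump} proves the touching inequality, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. These two sections contain the whole proof. Section \ref{sec:rough} is a complement about functions outside $Y$, and Section \ref{sec:questions} asks two questions.

\section{The min-max formula with a single jump}\label{sec:jump}

From now on $x\in M$ is fixed. We assume $\Lambda>0$, since otherwise $\K_x=\{0\}$ will do.

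\subsection{The extremal operator}
For $w\in X$ let
\[
 P(w)=\sup_{v\in X,\ t>0}\frac{I(v+tw,x)-I(v,x)}{t}.
\]

\begin{lem}\label{lem:P}
The function $P$ is sublinear on $X$, and
\begin{enumerate}
 \item $I(u,x)-I(v,x)\le P(u-v)\le\Lambda\norm{u-v}$;
 \item $P(w_1)\le P(w_2)$ if $w_2$ touches $w_1$ from above at $x$;
 \item $P(w)\le C_0\,\omega(r)\norm{w}_{L^\infty(M)}$ if $r$ is large and $w=0$ on $B_{3r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescaling $t$ gives positive homogeneity. Going from $v$ to $v+tw_1+tw_2$ by way of $v+tw_1$ gives subadditivity. For (1), take $t=1$ on the left and use the Lipschitz bound on the right. Parts (2) and (3) are the GCP and \eqref{eq:tail}, applied to each quotient.
\end{proof}

\subsection{The jumps}
Fix a compactly supported $C^2$ map $\xi:M\to T_xM$ with $\xi(x)=0$, $d\xi(x)=\mathrm{Id}$ and $\nabla^2\xi(x)=0$. (Correct any chart by a polynomial of degree two and cut it off. For a smooth metric, simply cut off $\exp_x^{-1}$.) Near $x$ the map $\xi$ is a chart, and Taylor's formula along geodesics gives
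\begin{equation}\label{eq:xi}
 \xi(y)=\exp_x^{-1}y+O(d(x,y)^2).
\end{equation}
The domain $X$ enters the proof only through the following table.
\[
\begin{array}{l|c|c|c}
 X & k & \rho\ \text{ near }x & J_e(w),\ e\in S\\ \hline
 C^2_b,\ C^{1,1}_b & 1 & |\xi|^2 & \tfrac12(\nabla^2w(x)e,e)\\
 C^{0,1}_b & 0 & |\xi| & (\nabla w(x),e)\\
 C^{k,\gamma}_b,\ 0<\gamma<1 & 0\text{ or }1 & |\xi|^{k+\gamma} & 0\\
 C^{k}_b & 0\text{ or }1 & |\xi|^{k}/\big|\log|\xi|\big| & 0
\end{array}
\]
Extend $\rho$ so that it is positive and $C^2$ on $M\setminus\{x\}$ and equals $1$ outside a compact set. In every row $\rho\in X$ and $\rho(x)=0$. Define the Taylor polynomial $Tw\in X$ by
\[
 Tw=w(x)\quad\text{if }k=0,\qquad Tw=w(x)+(\nabla w(x),\xi)\quad\text{if }k=1.
\]

Next we make the weight grow at infinity. Closed balls are compact, so Lemma \ref{lem:P}(3) provides $C^2$ functions $0\le\chi_j\le1$, $j\ge1$, such that $\chi_j$ vanishes on $B_j(x)$, equals $1$ outside a compact set, and satisfies $P(\chi_j)\le2^{-j}\Lambda$. Put
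\[
 W=\rho+\sum_{j\ge1}\chi_j,\qquad J_y(w)=\frac{w(y)-Tw(y)}{W(y)}\quad(y\ne x),\qquad J_\infty(w)=0.
\]
The sum is locally finite, $W=\rho$ near $x$, and $W\to\infty$ at infinity. We have now defined a linear functional $J_z$ on $Y$ for every $z$ in
\[
 Z=(M\setminus\{x\})\sqcup S\sqcup\{\infty\}.
\]
We make $Z$ a compact metrizable space by using polar coordinates at $x$ and adding a point at infinity. Thus $y\to e\in S$ means that $y\to x$ and $\xi(y)/|\xi(y)|\to e$, while $y\to\infty$ means that $y$ leaves every compact subset of $M$. (If $M$ is compact, $\infty$ is an isolated point.)

For $w\in Y$, the function $z\mapsto J_z(w)$ is continuous on $Z$. At $\infty$ this holds because $w-Tw$ is bounded. Along $S$ it is Taylor's formula: in the first two rows of the table, $w-Tw$ equals
\[
 \tfrac12(\nabla^2w(x)\xi,\xi)+o(|\xi|^2)\qquad\text{and}\qquad(\nabla w(x),\xi)+o(|\xi|)
\]
respectively, and in the last two rows it is $O(|\xi|^{k+\gamma+\varepsilon})=o(\rho)$.

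\subsection{The touching inequality}

\begin{lem}\label{lem:touch}
Let $\kappa=\Lambda(\norm{\rho}+1)$. Then for all $w\in Y$,
\[
 P(w-Tw)\le\kappa\,\max_{z\in Z}J_z(w).
\]
\end{lem}

\begin{proof}
Let $f=w-Tw$ and let $s$ be the maximum. Then $s\ge J_\infty(w)=0$ and $f\le sW$. We claim that $f\le sW_N$ for some $N$, where $W_N=\rho+\chi_1+\dots+\chi_N\in X$. This is clear if $s=0$. Otherwise choose $n$ with $sn\ge\sup f$. Outside some compact set $\chi_1=\dots=\chi_n=1$, so $f\le sW_N$ there for all $N\ge n$. On that compact set, $W_N=W$ for large $N$. This proves the claim.

Both $f$ and $sW_N$ vanish at $x$, so Lemma \ref{lem:P} gives
\[
 P(f)\le sP(W_N)\le s\Big(P(\rho)+\sum_{j\le N}P(\chi_j)\Big)\le\kappa s.\qedhere
\]
\end{proof}

The next corollary is not needed later. It records what has been proved so far by calculus alone.

\begin{cor}\label{cor:onejump}
Let $X=C^2_b(M)$. For a suitable $c$, formula \eqref{eq:minmax} holds with $\K_x$ replaced by the family of functionals
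\[
 w\mapsto a\,w(x)+(b,\nabla w(x))+\kappa J_z(w),\qquad |a|,|b|\le c\Lambda,\quad z\in Z.
\]
Each of these is of L\'evy type, with at most one jump and with $A$ of rank at most one. Their norms are bounded by a constant multiple of $\Lambda$.
\end{cor}

\begin{proof}
With $w=u-v$, Lemmas \ref{lem:P} and \ref{lem:touch} give
\[
 I(u,x)-I(v,x)\le P(Tw)+P(w-Tw)\le c\Lambda\big(|w(x)|+|\nabla w(x)|\big)+\kappa\max_{z\in Z}J_z(w).
\]
The right side is the maximum of the family at $w$, and both sides vanish when $v=u$. The norm bound follows from $|w-Tw|\le c\norm{w}\rho$.
\end{proof}

\section{The min-max formula with the sharp bound}\label{sec:proof}

We use two textbook facts. By the Hahn--Banach theorem, a linear functional on a subspace that lies below a sublinear function $p$ extends to a linear functional on the whole space that lies below $p$. By the Riesz theorem, a positive linear functional on $C(Z)$ is integration against a finite nonnegative Borel measure.

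\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\K_x$ be the set of linear functionals $L$ on $X$ with $L\le P$. By Lemma \ref{lem:P}(1), they have norm at most $\Lambda$.

\smallskip
\underline{Step 1: the formula.}
Given $w\in X$, the functional $tw\mapsto tP(w)$ on $\R w$ lies below $P$, because $-P(w)\le P(-w)$. It therefore extends to a member of $\K_x$, so $\max_{L\in\K_x}L(w)=P(w)$. By Lemma \ref{lem:P}(1),
\[
 I(u,x)\le I(v,x)+\max_{L\in\K_x}L(u-v)
\]
for all $u,v\in X$, with equality when $v=u$. This is \eqref{eq:minmax}.

\smallskip
\underline{Step 2: each $L\in\K_x$ is an average of jumps.}
For $w\in Y$, the continuous function $z\mapsto J_z(w)$ determines $w-Tw$. Assigning to it the number $L(w-Tw)$ thus defines a linear functional on a subspace of $C(Z)$. By Lemma \ref{lem:touch}, this functional lies below the sublinear function $\varphi\mapsto\kappa\max_Z\varphi$. Extend it to $C(Z)$ below the same function. The extension is nonpositive on nonpositive functions, so it is integration against a finite measure $m\ge0$. That is,
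\begin{equation}\label{eq:average}
 L(w)=L(Tw)+\int_ZJ_z(w)\,m(dz)\qquad\text{for all }w\in Y.
\end{equation}

\smallskip
\underline{Step 3: naming the coefficients.}
Let $C=L(1)$, and let $\mu=m/W$ on $M\setminus\{x\}$. Then $\int\rho\,d\mu\le m(Z)<\infty$, and $\min\{1,d(x,\cdot)^2\}\le c\rho$, so $\mu$ has the required integrability. Since $J_\infty=0$, formula \eqref{eq:average} reads
\[
 L(w)=L(Tw)+\int_SJ_e(w)\,m(de)+\int_{M\setminus\{x\}}(w-Tw)\,d\mu,
\]
and the integrals converge absolutely. Write $h=\mathbf 1_{B_{r_0}(x)}\exp_x^{-1}$.

If $k=1$, this is \eqref{eq:Levy} with $B=L(\xi)+\int(h-\xi)\,d\mu$, where $L$ acts on $\xi$ componentwise and the integral converges by \eqref{eq:xi}. The integral over $S$ equals $\tr(A\nabla^2w(x))$ with
\[
 A=\frac12\int_Se\otimes e\;m(de)\ge0
\]
when $Y=C^2_b$, and it vanishes otherwise.

If $X=C^{0,1}_b$, then $|h|\le c\rho$, and we get \eqref{eq:Levy} with no Hessian term and $B=\int_Se\,m(de)+\int h\,d\mu$.

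If $X=C^{0,\gamma}_b$ with $\gamma<1$, the formula is already $L(w)=Cw(x)+\int(w-w(x))\,d\mu$.
\end{proof}

\begin{rem}[Linear, convex and extremal operators]
If $I$ is linear, then $\K_x$ consists of $I(\cdot,x)$ alone, so the linear theorem has been reproved in this setting. If $I$ is convex, any subgradient $L$ of $I(\cdot,x)$ at $v$ satisfies $L(w)\le I(v+w,x)-I(v,x)\le P(w)$. It therefore belongs to $\K_x$, and $I(\cdot,x)$ is a maximum of affine functionals with slopes in $\K_x$. Finally, if $I(u,x)-I(v,x)\le Q(u-v)$ for a positively homogeneous $Q$, then $L\le P\le Q$ for all $L\in\K_x$. Compare \cite[Sections 4.5 and 4.6]{GS1}.
\end{rem}

\section{The L\'evy form on rough functions}\label{sec:rough}

One could read Definition \ref{def:Levy} as asking for the L\'evy form on all of $X$. This changes nothing for $C^2_b$. We show that Theorem \ref{thm:main} remains true under this reading for $C^1_b$. On the H\"older and Lipschitz spaces it remains true with a supremum in place of the maximum, and that change cannot be avoided in general.

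\begin{rem}
For $X=C^1_b$, the proof works with $Y=X$, $k=1$, $J_e=0$ and $\rho=|\xi|$ near $x$. Only the last line of the proof of Lemma \ref{lem:touch} needs attention, since now $\rho\notin X$. Let $0\le\eta_\delta\le1$ be a $C^1$ cutoff equal to $1$ near $x$, supported in $B_\delta(x)$, with $|\nabla\eta_\delta|\le c/\delta$. As $\delta\to0$, the function $(1-\eta_\delta)\rho$ stays bounded in $X$. Also $\eta_\delta f\to0$ in $X$, because $f$ and $\nabla f$ vanish at $x$. Touching $(1-\eta_\delta)f$ from above by $s(1-\eta_\delta)W_N$ and letting $\delta\to0$ gives $P(f)\le c\Lambda s$.
\end{rem}

\begin{prop}\label{prop:finite}
Let $X=C^{k,\gamma}_b$ with $k\in\{0,1\}$ and $0<\gamma\le1$, with its usual norm. Let $I:X\to C_b(M)$ have the GCP and be Lipschitz with constant $\Lambda>0$. Let $\mathcal G_x$ consist of the functionals of norm at most $\Lambda$ given by finite sums
\[
 L(w)=Cw(x)+\sum_ia_i\big(w(y_i)-w(x)\big),\qquad a_i\ge0.
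\]
Then $I(u,x)=\min_{v\in X}\sup_{L\in\mathcal G_x}\{I(v,x)+L(u-v)\}$ for all $u\in X$.
\end{prop}

\begin{proof}
Let $w=u-v$, and take any $s$ with $s\Lambda>\sup_{L\in\mathcal G_x}L(w)\ge0$. For a finite set $G\subset M$ containing $x$, consider the two convex subsets of $\R^G$
\[
 \{\phi|_G:\ \norm{\phi}\le s\}\qquad\text{and}\qquad\{f:\ f\ge w|_G,\ f(x)=w(x)\}.
\]
If they were disjoint, some nonzero $L(f)=\sum_{y\in G}a_yf(y)$ would be no larger on the first set than on the second. This forces $a_y\ge0$ for $y\ne x$, and $s\norm{L}\le L(w)$. After scaling to $\norm L=\Lambda$ we would have $L\in\mathcal G_x$, contrary to the choice of $s$.

So the two sets meet for every $G$. By the Arzel\`a--Ascoli theorem, the ball $\{\norm\phi\le s\}$ is compact under pointwise convergence. Hence a single $\phi$ in this ball touches $w$ from above at $x$, and $I(u,x)\le I(v+\phi,x)\le I(v,x)+s\Lambda$. Take the infimum over $s$, and note that $v=u$ gives equality.
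\end{proof}

\begin{example}
Let $X=C^{0,\gamma}_b(\R)$ with $0<\gamma<1$, and
\[
 I(u,x)=\max_{n\ge1}\big\{n^\gamma\big(u(x+1/n)-u(x)\big)-n\big\}.
\]
For each $u$ only finitely many $n$ matter, uniformly in $x$, so $I$ satisfies the hypotheses of Theorem \ref{thm:main}. Suppose that \eqref{eq:minmax} holds at $x=0$ for all smooth $u\in X$, with the maximum attained for every $v\in X$. Suppose also that the family $\K$ used is bounded, and that its members have the form $Cw(0)+\int(w-w(0))\,d\mu$, $\mu\ge0$, on all of $X$.

Taking $v=0$ and $u=t\phi$ with $t\to\infty$ gives $\max_{L\in\K}L(\phi)\ge n^\gamma\phi(1/n)$ for all $\phi\in C^\infty_c(\R\setminus\{0\})$ and all $n$. The functions $w_j(y)=(\min\{|y|^\gamma,\,2/j-|y|^\gamma\})_+$ are bounded in $X$ and decrease to $0$, so $L(w_j)\to0$ for each $L\in\K$. Any finite convex combination $w$ of them is nonnegative and equals $|y|^\gamma$ near $0$. It thus lies above some $\phi$ with $n^\gamma\phi(1/n)=1/2$ for some $n$, and so $\max_{L\in\K}L(w)\ge1/2$.

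Simons' inequality \cite[Lemma 2]{Sim} says the following. If $F_j$ are uniformly bounded functions on a set $\K$, and every $\sum_j\lambda_jF_j$ with $\lambda_j\ge0$ and $\sum_j\lambda_j=1$ attains its supremum, then
\[
 \sup_{\K}\limsup_jF_j\ \ge\ \inf\Big\{\sup_{\K}F:\ F\in\operatorname{conv}\{F_j\}\Big\}.
\]
With $F_j(L)=L(w_j)$ this gives $0\ge1/2$. So no such family $\K$ exists.
\end{example}

\section{Some Questions}\label{sec:questions}

\begin{question}
Corollary \ref{cor:onejump} uses one jump and loses a constant. For the usual norm on $C^2_b(\R^d)$, can the bound $\Lambda$ be reached with a number of jumps that depends only on $d$?
\end{question}

\begin{question}
The proof of Proposition \ref{prop:finite} uses the compactness of balls under pointwise convergence, which fails in $C^2_b(M)$. Does the proposition still hold in that space, with the same bound $\Lambda$?
\end{question}

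\end{document}
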